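\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumitem,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\FillVol}{\operatorname{FillVol}}

\title{On the quasi-isometry invariance of cycles in the Tits boundary of a Hadamard space}
\author{Claude}
\date{Autonomous unpublished manuscript}

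\begin{document}
\maketitle

\begin{abstract}
Quasi-isometries between Hadamard spaces do not in general induce maps between their Tits boundaries. Kleiner and Lang showed that they do respect the top-dimensional cycles in the boundary, and Huang, Kleiner and Stadler showed the same for the boundaries of Morse quasiflats. We prove that, in every dimension, the group of \emph{strongly immovable} cycles in the Tits boundary of a proper Hadamard space is a quasi-isometry invariant, together with the bi-Lipschitz type of the cone over their supports. This class contains both of the earlier ones, and no assumption is made on the rank of the space or the topology of the cycle. The result holds more generally for sublinear bi-Lipschitz equivalences.
\end{abstract}

\section{Introduction}

A quasi-isometry between proper Gromov hyperbolic geodesic spaces extends to their boundaries. For Hadamard spaces, that is, complete CAT(0) spaces, there is no such statement. The Euclidean plane has bi-Lipschitz self-maps which turn rays into logarithmic spirals, and Croke and Kleiner \cite{CK} found a group acting geometrically on two Hadamard spaces whose visual boundaries are not homeomorphic. This leaves the problem of finding the parts of the boundary which quasi-isometries do respect.

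For the Tits boundary $\partial_TX$ there are answers at both ends of the range of dimensions. In dimension zero there are the contracting boundary of Charney and Sultan \cite{CS} and the sublinearly Morse boundary of Qing and Rafi \cite{QR}; see also \cite{PQ}. In the top dimension, Kleiner and Lang \cite[Section 10]{KL} proved that a quasi-isometry between spaces of asymptotic rank $m$ induces an isomorphism between the groups of $(m-1)$-cycles in their Tits boundaries. This extends work on symmetric spaces and buildings \cite{KlL} and on $2$-complexes \cite{Xie}. In the dimensions in between, Huang, Kleiner and Stadler \cite{HKS1,HKS2} treated the cycles which bound Morse quasiflats. They propose a notion of Morse degree for more general subsets \cite[Section 1.3]{HKS1}, but develop their theory for quasiflats. To our knowledge, the problem has remained open for cycles of intermediate dimension which do not come from quasiflats.

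In this paper we solve it for the strongly immovable cycles, which Isleifsson \cite{Isl} introduced in order to solve an asymptotic Plateau problem. We need some notation to state the result. Let $X$ be a proper Hadamard space with base point $p$, and write $|x|=d(p,x)$. All asymptotic cones $X_\omega$ are taken with fixed base point, and each contains the Tits cone $C_TX$ by a canonical isometric embedding $\iota$. For an integral cycle $\bar Z\in\Z_{k-1}(\partial_TX)$, let $P(\bar Z)$ be the infinite cone over $\bar Z$ in $C_TX$, let $P_t(\bar Z)$ be its part of radius $t$, and let $C(\bar Z)$ be its support. The cycle $\bar Z$ is \emph{strongly immovable} if
\begin{equation}\label{eq:imm}
\M(T)=\M(P_1(\bar Z))+\M(T-\iota_\#P_1(\bar Z))
\end{equation}
for every $X_\omega$ and every filling $T$ of $\iota_\#\bar Z$ in $X_\omega$. These cycles form a group \cite[Proposition 3.12]{Isl}, which we denote by $\Imm_{k-1}(X)$. Let $\partial_IX\subseteq\partial_TX$ be the union of their supports, over all $k$.

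Following Cornulier \cite{Cor}, a map $f\colon X\to Y$ is a \emph{sublinear bi-Lipschitz equivalence} with constant $L\geq1$ if there is a non-decreasing function $u(r)=o(r)$ such that
\begin{equation}\label{eq:sbe}
L^{-1}d(x,x')-u(r)\leq d(f(x),f(x'))\leq L\,d(x,x')+u(r)\qquad\text{for }|x|,|x'|\leq r,
\end{equation}
and $d(y,f(X))\leq u(|y|)$ for all $y\in Y$. Quasi-isometries are the case of constant $u$. For each choice of scales and ultrafilter, $f$ induces an $L$-bi-Lipschitz homeomorphism $f_\omega\colon X_\omega\to Y_\omega$. Our main result, proved in Section \ref{sec:inv}, is the following.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be proper Hadamard spaces and $f\colon X\to Y$ a sublinear bi-Lipschitz equivalence with constant $L$. For every $k\geq1$ there is a unique isomorphism $f_*\colon\Imm_{k-1}(X)\to\Imm_{k-1}(Y)$ with the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
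\item For every $\bar Z\in\Imm_{k-1}(X)$ and every choice of scales and ultrafilter,
\[(f_\omega)_\#\iota_\#P(\bar Z)=\iota_\#P(f_*\bar Z).\]
\item Let $A$ be the union of the rays from $p$ to $\spt(\bar Z)$, and $A'$ the union of the rays from $f(p)$ to $\spt(f_*\bar Z)$. Every point $y$ in one of the sets $f(A)$, $A'$ lies at distance $o(|y|)$ from the other.
\item $L^{-2k}\M(\bar Z)\leq\M(f_*\bar Z)\leq L^{2k}\M(\bar Z)$.
\item Each $f_\omega$ restricts to an $L$-bi-Lipschitz homeomorphism from the cone over $\partial_IX$ onto the cone over $\partial_IY$, which maps $C(\bar Z)$ onto $C(f_*\bar Z)$ for every $\bar Z$.
\end{enumerate}
Furthermore, $(f'\circ f)_*=f'_*\circ f_*$, and maps at sublinear distance from each other induce the same isomorphism.
\end{theorem}

In particular, the homotopy type of $\partial_IX$ and the pattern in which the supports intersect are quasi-isometry invariants. If a group $\Gamma$ acts geometrically on $X$, then the $\Gamma$-modules $\Imm_{k-1}(X)$ depend on $\Gamma$ alone. The theorem fails for cycles which are merely immovable in the Tits boundary (Example \ref{ex:sharp}). We do not claim that strongly immovable cycles are the only ones respected by quasi-isometries.

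Let us compare with the earlier results. Top-dimensional cycles and the boundaries of Morse quasiflats are strongly immovable (Examples \ref{ex:top} and \ref{ex:morse}). So for Hadamard spaces, Theorem \ref{thm:main} extends the invariance statements of \cite{KL} and \cite{HKS2} to a larger class of cycles and to a larger class of maps. Those papers also cover spaces with convex bicombings, which we do not consider.

The method comes from \cite[Propositions 4.1 and 4.4]{Isl}, which in turn builds on \cite[Proposition 4.5]{KL}. In an asymptotic cone, a competitor contains the immovable current as a piece; if it has no more mass, the two are equal. By compactness this improves an approximation at each large scale, and one can then descend through the scales. In \cite{Isl} the cone is given and the competitor is a minimizer. Here the cone is what has to be found, and the image under $f$ has no density known in advance. We therefore minimize the density over all blow-downs of the image, and use the geodesic cones over an extremal sequence of slices as competitors. Cones over distant slices are also used in \cite{KL,HKS2}.

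\section{Preliminaries}

\subsection{Basics}

We write $U(q,r)$, $B(q,r)$ and $S(q,r)$ for open balls, closed balls and spheres. In a Hadamard space with base point $q$, the dilation $\varrho_\lambda$, $0\leq\lambda\leq1$, sends $x$ to the point on the geodesic from $q$ to $x$ at distance $\lambda d(q,x)$ from $q$. It is $\lambda$-Lipschitz. For $t>0$ we put $Y_t=(Y,\frac1td)$.

\subsection{Currents in metric spaces}

We use the integral currents $\I_k(W)$ and cycles $\Z_k(W)$ of Ambrosio and Kirchheim \cite{AK}. The mass measure of $T$ is $\|T\|$, and zero-dimensional cycles have total multiplicity zero. Two currents \emph{agree} on an open set if their restrictions to it are equal. We use the slicing theorem, and the lower semicontinuity of $\|T\|(U)$ under weak convergence for open $U$.

Let $W$ be a Hadamard space with base point $q$ and $Z\in\Z_{k-1}(W)$ a cycle with bounded support. The \emph{cone} $K(Z)\in\I_k(W)$ is the push-forward of $\bb{0,1}\times Z$ under $(\lambda,x)\mapsto\varrho_\lambda(x)$. It has boundary $Z$. If $\spt(Z)\subseteq S(q,1)$ and $0<s\leq1$, then
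\begin{equation}\label{eq:cone}
K(Z)\res U(q,s)=K((\varrho_s)_\#Z)\qquad\text{and}\qquad\|K(Z)\|(U(q,s))\leq\frac{s^k}{k}\M(Z),
\end{equation}
where the second statement is Wenger's optimal cone inequality \cite[Theorem 4.1]{W06}. We need two more results.

\begin{theorem}[{\cite[Corollary 4.4]{W06}}]\label{thm:mono}
There is $\theta_k>0$ such that for every minimizing $V\in\I_k(W)$ and $x\in\spt(V)$, the ratio $\|V\|(B(x,r))/r^k$ is non-decreasing and at least $\theta_k$ for $0<r<d(x,\spt(\partial V))$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{W07}}]\label{thm:flat}
If cycles $Z_i\in\Z_{k-1}(W)$ have bounded mass and converge weakly to zero, then $\FillVol(Z_i)\to0$.
\end{theorem}

If $W$ is proper, every cycle has a minimal filling.

\subsection{Asymptotic cones and the Tits cone}

Given scales $t_i\to\infty$ and a non-principal ultrafilter $\omega$, the asymptotic cone $Y_\omega$ is the ultralimit of the pointed spaces $(Y_{t_i},q)$. It is a Hadamard space with base point $q_\omega$, and does not depend on $q$. If $t_i'/t_i$ has $\omega$-limit $c\in(0,\infty)$, then the scales $t_i'$ give the same space with its metric divided by $c$.

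The Tits cone $C_TY$ has apex $o$, metric $d_T$ and unit sphere $\partial_TY$. We write $|v|=d_T(o,v)$, and let $\can_q(v)$ be the point at time one on the ray from $q$ representing $v$. The map $\can_q$ is $1$-Lipschitz, and
\[d_T(v,w)=\lim_{t\to\infty}\tfrac1t\,d(\can_q(tv),\can_q(tw)).\]
The map $\iota(v)=[(\can_q(t_iv))_i]$ is an isometric embedding of $C_TY$ into $Y_\omega$ \cite[Lemma 10.6]{Kle}.

For $\bar Z\in\Z_{k-1}(\partial_TY)$, the current $P_t(\bar Z)$ is the cone from $o$ over the homothetic copy of $\bar Z$ at radius $t$. Its mass is $t^k\M(\bar Z)/k$ \cite[Remark 3.6]{Isl}. These currents fit together to form $P(\bar Z)$, which is invariant under homotheties. For a bi-Lipschitz embedding $\varphi$ of $C(\bar Z)$, the push-forward $\varphi_\#P(\bar Z)$ is, on any given ball, the current $\varphi_\#P_t(\bar Z)$ for large $t$.

\subsection{Ultralimits of currents}\label{sec:ultra}

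Let $(W_i,q_i)$ be pointed Hadamard spaces with ultralimit $(W_\omega,q_\omega)$. Call a sequence $T_i\in\I_k(W_i)$ \emph{tame} if $\M(T_i)+\M(\partial T_i)$ is bounded and the sets $A_i=\spt(T_i)\cup\{q_i\}$ are uniformly precompact. The latter means that their diameters, and their covering numbers at each radius, are bounded.

By Gromov's compactness theorem, the $A_i$ then embed isometrically into one compact metric space $A$. Integral currents in $A$ with a given bound on $\M(T)+\M(\partial T)$ form a compact metrizable set in the weak topology \cite[Theorems 5.2 and 8.5]{AK}. So the $T_i$ have a weak $\omega$-limit $T_\omega$. It is supported in the $\omega$-limit of the sets $A_i$, which is canonically a subset of $W_\omega$, and we regard $T_\omega$ as an element of $\I_k(W_\omega)$.

If $\phi_i^0,\dots,\phi_i^k$ are uniformly Lipschitz functions on $W_i$ which are uniformly bounded at $q_i$, then
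\begin{equation}\label{eq:ultra}
T_\omega(\phi^0_\omega,\dots,\phi^k_\omega)=\lim_\omega T_i(\phi^0_i,\dots,\phi^k_i).
\end{equation}
Indeed, restrict the functions to $A_i$ and extend them to $A$ with the same Lipschitz constants. The extensions converge uniformly along $\omega$, and by \cite[Proposition 5.1]{AK} we may replace them by their limits.

It follows from \eqref{eq:ultra} that $T_\omega$ does not depend on $A$, and that the passage to $T_\omega$ is additive and commutes with $\partial$. If the $T_i$ vanish on $U(q_i,s)$, then $T_\omega$ vanishes on $U(q_\omega,s)$. If $Q$ is an integral current in a compact space and $a_i$ are uniformly Lipschitz maps from that space to $W_i$, with images at bounded distance from $q_i$, then $(a_i)_\#Q$ is tame with ultralimit $(a_\omega)_\#Q$.

The proof of the next lemma is a device of Wenger which also appears in \cite[Proposition 4.1]{Isl}.

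\begin{lemma}\label{lem:small}
Let $T_i\in\I_k(W_i)$ be tame, $0<a<b$ and $\varepsilon>0$. Suppose that $\partial T_i$ vanishes on $U(q_i,b)$ for every $i$, and that $T_\omega$ vanishes on $U(q_\omega,b)$. Then there are $i$ and $s\in(a,b)$ such that $T_i\res B(q_i,s)$ is integral, and its boundary is supported on $S(q_i,s)$ and has filling volume less than $\varepsilon$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which, in $A$, we have $T_i\to T_\omega$ and $q_i\to q_\omega$, and $\|T_i\|$ converges weakly to a measure $\mu$. By the slicing theorem and Fatou's lemma, there is $s\in(a,b)$ with $\mu(S(q_\omega,s))=0$ such that, along a further subsequence, the currents $Z_i=\partial(T_i\res B(q_i,s))$ are integral cycles of bounded mass supported on $S(q_i,s)$. As the sphere is $\mu$-null, $T_i\res B(q_i,s)$ converges weakly to $T_\omega\res B(q_\omega,s)=0$. Hence $Z_i\to0$ weakly in $A$.

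Glue the spaces $W_i$ at their base points to obtain a Hadamard space $W$. Lipschitz functions on $W$ restrict to uniformly Lipschitz functions on the $W_i$. So \eqref{eq:ultra}, applied to the $Z_i$ and an arbitrary ultrafilter, shows that $Z_i\to0$ weakly in $W$. By Theorem \ref{thm:flat}, their filling volumes in $W$ tend to zero. There is a $1$-Lipschitz retraction of $W$ onto $W_i$, so the same holds in $W_i$.
\end{proof}

\section{Rigid currents and strongly immovable cycles}

We first restate \eqref{eq:imm} in a form which does not involve the values of the mass.

\begin{definition}
A current $T\in\I_k(W)$ is \emph{rigid} if the measures $\|T\|$ and $\|E\|$ are mutually singular for every $E\in\Z_k(W)$.
\end{definition}

Rigid currents are minimizing, and integral restrictions of rigid currents are rigid. A bi-Lipschitz homeomorphism between Hadamard spaces takes rigid currents to rigid currents, because it is a bijection on cycles and changes mass measures by bounded factors.

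\begin{lemma}\label{lem:rigid}
A cycle $\bar Z\in\Z_{k-1}(\partial_TX)$ is strongly immovable if and only if $\iota_\#P_1(\bar Z)$ is rigid in every $X_\omega$. In that case $\iota_\#P_t(\bar Z)$ is rigid for every $t>0$, and $C(\bar Z)$ is doubling and proper.
\end{lemma}

\begin{proof}
Put $T=\iota_\#P_1(\bar Z)$. The fillings of $\iota_\#\bar Z$ are the currents $T+E$ with $E$ a cycle, so \eqref{eq:imm} says that $\M(T+E)=\M(T)+\M(E)$ for all cycles $E$. This holds when the two mass measures are mutually singular. If they are not, the rectifiable sets carrying them meet in positive $k$-dimensional Hausdorff measure. Then one of $T+E$ and $T-E$ has mass less than $\M(T)+\M(E)$, by \cite[Lemma 3.11]{Isl}. This proves the equivalence. Multiplying the scales by $t$ gives the rigidity of $\iota_\#P_t(\bar Z)$.

These currents are therefore minimizing. Letting $t\to\infty$ in Theorem \ref{thm:mono}, we get
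\[\theta_kr^k\leq\|P(\bar Z)\|(B(v,r))\leq\tfrac1k\M(\bar Z)\,r^k\qquad\text{for all }v\in C(\bar Z),\ r>0.\]
So $C(\bar Z)$ is doubling. Being complete, it is proper.
\end{proof}

\begin{example}\label{ex:top}
If $Y$ has asymptotic rank at most $k$, then no asymptotic cone contains a bi-Lipschitz copy of a compact subset of $\R^{k+1}$ of positive measure \cite[Proposition 3.1]{W11}. Hence $\I_{k+1}(Y_\omega)=0$, and so $\Z_k(Y_\omega)=0$. All $k$-currents in $Y_\omega$ are rigid, and all $(k-1)$-cycles in $\partial_TY$ are strongly immovable.
\end{example}

\begin{example}\label{ex:morse}
A Morse $k$-quasiflat has the asymptotic piece property \cite[Section 1]{HKS1}, which implies that the integral $k$-currents supported in its blow-downs are rigid. By Theorem \ref{thm:cone} below, it is asymptotic to the cone over a strongly immovable cycle.
\end{example}

\begin{example}
Let $M$ be a flat $2$-torus of injectivity radius at least $\pi$. Let $X$ be obtained by gluing the Euclidean cone $X_1$ over $M$ at its apex to $\R^4$. Then $X_\omega=X$. The retraction onto $X_1$ which collapses $\R^4$ takes $E\in\Z_3(X)$ to $E\res X_1$. This is a $3$-cycle in the $3$-dimensional cone $X_1$, so it vanishes. Thus $\bb M$ is a strongly immovable cycle which is neither top-dimensional nor a sphere.
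\end{example}

\section{Straightening the image of a cone}

We now show that a Lipschitz image of a cone which is rigid in all asymptotic cones is itself asymptotically conical. For a Lipschitz map $g$ from a cone to $Y$, put $q=g(o)$ and $g_t(v)=g(tv)$. As a map to $Y_t$, the map $g_t$ has the same Lipschitz constant as $g$. Let $g_\omega$ denote the ultralimit of the maps $g_{t_i}$.

\begin{theorem}\label{thm:cone}
Let $X$ and $Y$ be proper Hadamard spaces, $\bar Z\in\Z_{k-1}(\partial_TX)$ a cycle with compact support and $g\colon C(\bar Z)\to Y$ a Lipschitz map. Suppose there is $L\geq1$ such that, for every asymptotic cone $Y_\omega$, the map $g_\omega$ is an $L$-bi-Lipschitz embedding and $(g_\omega)_\#P_t(\bar Z)$ is rigid for all $t>0$. Then there is a unique $\bar Z'\in\Z_{k-1}(\partial_TY)$ such that
\[(g_\omega)_\#P(\bar Z)=\iota_\#P(\bar Z')\]
in every $Y_\omega$, and $\bar Z'$ is strongly immovable.
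\end{theorem}

For the rest of the section we assume the hypotheses of the theorem, with $\bar Z\neq0$. We write $C$, $P$, $P_t$ for $C(\bar Z)$, $P(\bar Z)$, $P_t(\bar Z)$, and put
\[\rho=\frac1{4L},\qquad d_r(v,w)=\frac1r\,d(g(rv),g(rw)).\]
Since $d(q_\omega,g_\omega(v))\geq|v|/L$, the currents $(g_\omega)_\#P_t$ and $(g_\omega)_\#P$ agree on $U(q_\omega,t/L)$.

The first step is to find a density which bounds all blow-downs from below, together with a slice whose cone does not exceed it.

\begin{lemma}\label{lem:ext}
There are a number $\Theta\geq0$, a metric $d_*$ on $C$ and a sequence $r_j\to\infty$ with the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\|(g_\omega)_\#P\|(U(q_\omega,s))\geq\Theta s^k$ for every $Y_\omega$ and every $s>0$.
\item $d_{r_j}\to d_*$ uniformly on bounded sets, and $d_*$ is $L$-bi-Lipschitz equivalent to $d_T$.
\item For $D=\{v\in C\mid d_*(o,v)\leq1\}$, the current $P\res D$ is integral. Its boundary $Q$ is supported in $\{d_*(o,\cdot)=1\}$ and has mass at most $k\Theta$ with respect to $d_*$.
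\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of locally uniform limits of $d_r$ along sequences $r\to\infty$. It is non-empty and compact by the Arzel\`a--Ascoli theorem. It consists precisely of the pull-backs of the metrics of the cones $Y_\omega$ under $g_\omega$, so its elements are $L$-bi-Lipschitz equivalent to $d_T$.

For $\delta\in\mathcal D$, let $m_\delta(s)$ be the mass of $P\res\{\delta(o,\cdot)<s\}$ with respect to $\delta$. For $c>0$ the metric $\delta^c(v,w)=\delta(cv,cw)/c$ is again in $\mathcal D$. Since $P$ is invariant under homotheties,
\begin{equation}\label{eq:scale}
m_{\delta^c}(s)=c^{-k}m_\delta(cs).
\end{equation}

The function $\delta\mapsto m_\delta(1)$ is lower semicontinuous. To see this, embed the compact set $B=C\cap B(o,L)$ into the Banach space of continuous functions on $B$ by $\kappa_\delta(v)=\delta(v,\cdot)-\delta(o,\cdot)$. This is an isometry for $\delta$, and $\|\kappa_\delta(v)\|_\infty=\delta(o,v)$. So $m_\delta(1)$ is the mass of $(\kappa_\delta)_\#P_L$ in the open unit ball. If $\delta_i\to\delta$, then the $L$-Lipschitz maps $\kappa_{\delta_i}$ converge uniformly to $\kappa_\delta$, and the push-forwards converge weakly.

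Let $\Theta$ be the minimum of $m_\delta(1)$, and let $\delta$ attain it. Then (i) follows from \eqref{eq:scale}. Let $Q_s=\partial(P\res\{\delta(o,\cdot)\leq s\})$, and let $\M_\delta$ denote mass with respect to $\delta$. The slicing theorem gives
\[\int_0^1\M_\delta(Q_s)\,ds\leq\Theta=\int_0^1k\Theta s^{k-1}\,ds.\]
So there is $s\in(0,1)$ for which $Q_s$ is an integral cycle, supported in $\{\delta(o,\cdot)=s\}$, with $\M_\delta(Q_s)\leq k\Theta s^{k-1}$. The metric $d_*=\delta^s\in\mathcal D$ satisfies (ii) and (iii).
\end{proof}

For $0<t\leq r_j$, define
\[a_{j,t}=\varrho_{t/r_j}\circ g_{r_j}\colon\spt(Q)\to Y_t .\]
By the properties of the dilation, distances in $Y_t$ satisfy
\begin{equation}\label{eq:a}
d(a_{j,t}(v),a_{j,t}(w))\leq d_{r_j}(v,w),\qquad d(q,a_{j,t}(v))=d_{r_j}(o,v).
\end{equation}
We compare the cone over the $j$-th slice with the image of $P$, at scale $t$, by means of
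\[T_{j,t}=K((a_{j,t})_\#Q)-(g_t)_\#P_1\in\I_k(Y_t).\]

Call a sequence $(j_i,t_i)$ \emph{admissible} if $j_i\to\infty$, $t_i\to\infty$ and $t_i\leq r_{j_i}$. Both terms of $T_{j_i,t_i}$ are push-forwards of fixed compactly supported currents, namely $\bb{0,1}\times Q$ and $P_1$, under uniformly Lipschitz maps. So the sequence $T_{j_i,t_i}$ is tame, and its ultralimit in the cone $Y_\omega$ with scales $t_i$ is
\[T_\omega=K(\Sigma)-(g_\omega)_\#P_1,\qquad\Sigma=(a_\omega)_\#Q.\]
By \eqref{eq:a}, the map $a_\omega$ is $1$-Lipschitz for $d_*$ and takes values in $S(q_\omega,1)$. Hence $\M(\Sigma)\leq k\Theta$, and \eqref{eq:cone} yields
\begin{equation}\label{eq:upper}
\|K(\Sigma)\|(U(q_\omega,\rho))\leq\Theta\rho^k.
\end{equation}
This bound holds no matter how small $t_i$ is compared with $r_{j_i}$.

\begin{definition}
The pair $(j,t)$ is \emph{good} if, in $Y_t$, there is $s\in(2\rho,3\rho)$ such that $T_{j,t}\res B(q,s)$ is integral, and its boundary is supported on $S(q,s)$ and has filling volume less than $\theta_k\rho^k$.
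\end{definition}

\begin{lemma}\label{lem:equal}
Let $(j_i,t_i)$ be admissible. Suppose that $t_i=r_{j_i}$ for all $i$, or that all the pairs are good. Then $T_\omega$ vanishes on $U=U(q_\omega,\rho)$.
\end{lemma}

\begin{proof}
We first find a cycle $E\in\Z_k(Y_\omega)$ which agrees with $T_\omega$ on $U$.

If $t_i=r_{j_i}$, then $\Sigma=(g_\omega)_\#Q$, so $E=K(\Sigma)-(g_\omega)_\#(P\res D)$ is a cycle. The preimage of $U$ under $g_\omega$ lies in both $D$ and $B(o,1)$, so $E$ agrees with $T_\omega$ on $U$.

If the pairs are good, write $T_i=T_{j_i,t_i}$ and let $s_i$ be as in the definition. Let $V_i$ be a minimal filling of $\partial(T_i\res B(q,s_i))$ in $Y_{t_i}$. Since $\M(V_i)<\theta_k\rho^k$, Theorem \ref{thm:mono} shows that $\spt(V_i)$ lies within distance $\rho$ of $S(q,s_i)$. It therefore misses $U(q,\rho)$.

The supports of the $V_i$ are uniformly precompact. Indeed, fix $\varepsilon>0$. The points within distance $\varepsilon$ of $\spt(\partial V_i)\subseteq\spt(T_i)$ are covered by boundedly many balls of radius $2\varepsilon$. Every other point of $\spt(V_i)$ is the center of a ball of radius $\varepsilon$ with mass at least $\theta_k\varepsilon^k$, and only boundedly many of these balls can be disjoint. So the cycles $T_i\res B(q,s_i)-V_i$ form a tame sequence. They agree with $T_i$ on $U(q,\rho)$, and we let $E$ be their ultralimit.

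In both cases $K(\Sigma)$ agrees on $U$ with $G+E$, where $G=(g_\omega)_\#P_1$. As $G$ is rigid, \eqref{eq:upper} and Lemma \ref{lem:ext}(i) give
\[\Theta\rho^k\geq\|K(\Sigma)\|(U)=\|G\|(U)+\|E\|(U)\geq\Theta\rho^k+\|E\|(U).\]
Thus $E$, and with it $T_\omega$, vanishes on $U$.
\end{proof}

Now we can carry out the induction on scales.

\begin{proposition}\label{prop:ind}
There are $j_0$ and $t_0$ such that $(j,4^{-m}r_j)$ is good whenever $j\geq j_0$, $m\geq1$ and $4^{-m}r_j\geq t_0$.
\end{proposition}

\begin{proof}
By induction on $m$, it suffices to prove the following for all sufficiently large $j$ and $t\leq r_j$: if $t=r_j$ or $(j,t)$ is good, then $(j,t/4)$ is good. If this fails, there is an admissible sequence $(j_i,t_i)$ as in Lemma \ref{lem:equal} for which no pair $(j_i,t_i/4)$ is good. By that lemma, $T_\omega$ vanishes on $U(q_\omega,\rho)$.

The asymptotic cone with scales $t_i/4$ is $Y_\omega$ with its metric multiplied by $4$. Viewed in $Y_\omega$, the ultralimit of $T_{j_i,t_i/4}$ is
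\[K((\varrho_{1/4})_\#\Sigma)-(g_\omega)_\#P_{1/4}.\]
The first term agrees with $K(\Sigma)$ on $U(q_\omega,1/4)$, and the second agrees with $(g_\omega)_\#P_1$ on $U(q_\omega,1/(4L))$. So this ultralimit vanishes on $U(q_\omega,\rho)$, which is the ball of radius $4\rho$ in the new metric.

For large $j$ and $t$, the boundary $(a_{j,t})_\#Q-(g_t)_\#\bar Z$ of $T_{j,t}$ vanishes on $U(q,3\rho)$. For the first term this follows from \eqref{eq:a}, since $3\rho<1$. For the second it holds because every limit $\delta$ of the $d_t$ satisfies $\delta(o,\cdot)\geq1/L>3\rho$ on $\spt(\bar Z)$. After discarding finitely many $i$, we apply Lemma \ref{lem:small} to $T_{j_i,t_i/4}$ with $a=2\rho$, $b=3\rho$ and $\varepsilon=\theta_k\rho^k$. It shows that some pair $(j_i,t_i/4)$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
As $Y$ is proper, we may pass to a subsequence of $(r_j)$ such that for every integer $t\geq1$ the maps $a_{j,t}$ converge uniformly to a map $H_t$. Since $a_{j,t}=\varrho_{t/t'}\circ a_{j,t'}$ for $t\leq t'$, they then converge for all $t>0$, and $H_t=\varrho_{t/t'}\circ H_{t'}$.

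By \eqref{eq:a}, the curve $t\mapsto H_t(v)$ is a unit speed ray from $q$ in $Y$. So $H_t(v)=\can_q(tH(v))$ for a map $H\colon\spt(Q)\to\partial_TY$, and \eqref{eq:a} also gives $d_T(H(v),H(w))\leq d_*(v,w)$. Define
\[\bar Z'=H_\#Q\in\Z_{k-1}(\partial_TY).\]

Let $Y_\omega$ be any asymptotic cone, with scales $t_i$, and put $\tau_i=4t_i/\rho$. Choose $j_i\geq\max\{i,j_0\}$ so large that $r_{j_i}\geq4\tau_i$ and that $a_{j_i,\tau_i}$ is within $1/i$ of $H_{\tau_i}$ in $Y_{\tau_i}$. There is $m_i\geq1$ with
\[t_i'=4^{-m_i}r_{j_i}\in(\tau_i/4,\tau_i].\]
Applying a dilation, we see that $a_{j_i,t_i'}$ is within $1/i$ of $H_{t_i'}$ in $Y_{t_i'}$. The sequence $(j_i,t_i')$ is admissible, and in the cone with scales $t_i'$ we have $a_\omega=\iota\circ H$. Hence $K(\Sigma)=\iota_\#P_1(\bar Z')$ there.

By Proposition \ref{prop:ind}, all but finitely many of the pairs $(j_i,t_i')$ are good. So Lemma \ref{lem:equal} shows that $\iota_\#P(\bar Z')$ and $(g_\omega)_\#P$ agree on the open ball of radius $\rho$ in that cone. We have $t_i'/t_i\geq1/\rho$, and both $P$ and $P(\bar Z')$ are invariant under homotheties. Therefore the two currents agree on $U(q_\omega,1)$ in the cone with scales $t_i$. Replacing $t_i$ by $Rt_i$ shows that they agree on $U(q_\omega,R)$ for every $R$.

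Uniqueness holds because $\iota$ is an isometric embedding. Finally, $\iota_\#P_1(\bar Z')$ is a restriction of $(g_\omega)_\#P_t$ for large $t$, so it is rigid. By Lemma \ref{lem:rigid}, $\bar Z'$ is strongly immovable.
\end{proof}

\section{Proving the invariance}\label{sec:inv}

To apply Theorem \ref{thm:cone} we have to replace $f$ by a Lipschitz map on the cone.

\begin{lemma}\label{lem:lip}
Let $C\subseteq C_TX$ be a closed doubling cone, and let $f\colon X\to Y$ satisfy the upper bound in \eqref{eq:sbe}. There is a Lipschitz map $g\colon C\to Y$ with $g(o)=f(p)$ and $d(g(v),f(\can_p(v)))=o(|v|)$.
\end{lemma}

\begin{proof}
Let $N\subseteq C$ be a maximal set containing $o$ such that
\[d_T(v,w)\geq u(\max\{|v|,|w|\})+1\]
for all distinct $v,w\in N$. Then $f\circ\can_p$ is $(L+1)$-Lipschitz on $N$. A Lipschitz map from a subset of a doubling space to a Hadamard space has a Lipschitz extension \cite[Lemma 2.3 and Theorem 1.6]{LS}. Let $g$ be such an extension. By maximality and the sublinearity of $u$, every $v\in C$ has a point $w\in N$ with $d_T(v,w)=o(|v|)$. The estimate follows by comparing both maps at $v$ with their common value at $w$.
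\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bar Z\in\Imm_{k-1}(X)$. By Lemma \ref{lem:rigid}, the cone $C(\bar Z)$ is doubling and $\spt(\bar Z)$ is compact. Lemma \ref{lem:lip} provides a Lipschitz map $g$ with $g_\omega=f_\omega\circ\iota$ in every asymptotic cone. This is an $L$-bi-Lipschitz embedding. As $f_\omega$ is a bi-Lipschitz homeomorphism and $\iota_\#P_t(\bar Z)$ is rigid, $(g_\omega)_\#P_t(\bar Z)$ is rigid. Theorem \ref{thm:cone} now gives a unique cycle $f_*\bar Z$ satisfying (i), and it is strongly immovable.

By uniqueness, $f_*$ is additive, is compatible with composition, and depends only on the maps $f_\omega$. The map $f$ has an inverse up to sublinear error, which is a sublinear bi-Lipschitz equivalence inducing $f_\omega^{-1}$ \cite{Cor}. Hence $f_*$ is an isomorphism.

Bi-Lipschitz homeomorphisms preserve supports, so (i) implies (iv). It also gives
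\[\tfrac1k\M(f_*\bar Z)=\|P(f_*\bar Z)\|(U(o,1))\leq L^k\|P(\bar Z)\|(U(o,L))=\tfrac1kL^{2k}\M(\bar Z).\]
Together with the same estimate for the inverse, this is (iii).

For (ii), put $q=f(p)$. Suppose that $v_i\in C(\bar Z)$ satisfy $t_i=|v_i|\to\infty$ and $d(f(\can_p(v_i)),A')\geq\varepsilon t_i$. By compactness we may assume that $v_i/t_i\to v$. By (iv), $f_\omega(\iota(v))=\iota(v')$ for some $v'\in C(f_*\bar Z)$. This means that the distance from $f(\can_p(v_i))$ to $\can_q(t_iv')\in A'$ is $o(t_i)$ along $\omega$, a contradiction. Since $|f(x)|$ and $|x|$ are comparable when they are large, this proves one half of (ii). The other half is proved in the same way, using the compactness of $\spt(f_*\bar Z)$.
\end{proof}

We record two consequences in the top dimension. Both are known for quasi-isometric maps \cite{KL,KlL}.

\begin{corollary}
Let $Y$ be a proper Hadamard space of asymptotic rank $k$, and let $f\colon\R^k\to Y$ satisfy \eqref{eq:sbe}. There is a cycle $\bar Z'\in\Z_{k-1}(\partial_TY)$ such that $(f_\omega)_\#\bb{\R^k}=\iota_\#P(\bar Z')$ in every asymptotic cone $Y_\omega$.
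\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:lip} and Theorem \ref{thm:cone} with $X=\R^k$ and $\bar Z=\bb{S^{k-1}}$. The rigidity hypothesis holds by Example \ref{ex:top}.
\end{proof}

\begin{corollary}
Let each of $X$ and $Y$ be a symmetric space of non-compact type, or a thick locally finite Euclidean building with cocompact affine Weyl group, of rank at least two. Every sublinear bi-Lipschitz equivalence $X\to Y$ induces an isomorphism of the spherical buildings $\partial_TX$ and $\partial_TY$.
\end{corollary}

\begin{proof}
The asymptotic cones are Euclidean buildings of the same rank as the spaces \cite[Section 5]{KlL}, and they are bi-Lipschitz equivalent. So $X$ and $Y$ have the same rank $k$, and all $(k-1)$-cycles in their Tits boundaries are strongly immovable by Example \ref{ex:top}.

Such a cycle has constant integer multiplicity on each open chamber. Its compact support meets only countably many open simplices, so the simplices of lower dimension carry no mass. As the mass is finite, the support is a finite union of chambers. By thickness, every chamber is the intersection of two apartments, and every simplex is a finite intersection of chambers. Thus the supports generate, under finite unions and intersections, the lattice of finite subcomplexes.

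By Theorem \ref{thm:main}(iv), $f$ induces an isomorphism between these lattices which does not depend on $\omega$. The simplices are the non-empty elements which are not the union of two smaller ones, so they are preserved.
\end{proof}

Finally, we show that it is not enough for the cycle to be isolated in the Tits boundary.

\begin{example}\label{ex:sharp}
For each integer $i$, take a Euclidean plane $E_i$ with marked points $x_i=(0,0)$ and $y_i=(4^{|i|},0)$, and glue $y_i$ to $x_{i+1}$. The result is a proper Hadamard space $X$. The geodesic line through the marked points has endpoints $\xi^\pm$ which are isolated in $\partial_TX$. So $\bar Z=\bb{\xi^+}-\bb{\xi^-}$ is immovable in the sense of \cite[Definition 3.1]{Isl}. Define a bi-Lipschitz homeomorphism of $X$ by
\[f(a,b)=\bigl(a,\;b+\max\{0,\min\{a,4^{|i|}-a\}\}\bigr)\qquad\text{on }E_i.\]
In the asymptotic cone with scales $4^i$, the image of the line is a broken line which is not a union of rays from the base point. Hence no cycle $f_*\bar Z$ satisfies Theorem \ref{thm:main}(i).
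\end{example}

\end{document}
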